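\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\en}{\mathcal E}
\newcommand{\wt}{\widetilde\chi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The $1/\sqrt3$ law and the sine kernel]{The $1/\sqrt3$ law for real zeros is equivalent to sine kernel universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random sum of orthogonal polynomials of degree at most $n$ is known to have about $n/\sqrt3$ real zeros when the measure has a sufficiently good weight. We determine exactly when this law holds. For arbitrary measures, and for the Gaussian functions generated by arbitrary de Branges spaces, it holds if and only if the reproducing kernel is asymptotically the sine kernel near almost all nodes. For polynomials it then holds, as a law of large numbers, for all centered i.i.d.\ coefficients of finite variance. We deduce the law for all weights that are positive almost everywhere on finitely many intervals. For doubling measures, we show that it holds precisely when most pairs of short adjacent intervals of equal length have nearly equal mass.
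\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $A$ and $B$ be real entire functions such that $E=A-iB$ has no real zeros and satisfies $|E(z)|>|E(\bar z)|$ for $\Im z>0$. Put
\begin{equation}\label{kernel}
K(z,\zeta)=\frac{B(z)A(\zeta)-A(z)B(\zeta)}{\pi(z-\zeta)}.
\end{equation}
The de Branges space $H(E)$ is the Hilbert space of entire functions with reproducing kernel $K(z,\bar\zeta)$, see \cite{dB}. We always assume that its dimension is at least two. The zeros of $A$ are real and simple. We call them \emph{nodes} and list them as $\dots<\omega_j<\omega_{j+1}<\dots$. The zeros of $K(\cdot,\omega_j)$ are exactly the other nodes.

The de Branges Gaussian analytic function (GAF), introduced by Antezana, Marzo and Olsen \cite{AMO}, is the centered real Gaussian entire function $F$ with $\E[F(z)F(\zeta)]=K(z,\zeta)$. Writing $E=|E|e^{-i\phi}$ on $\R$, they showed that the first intensity of its real zeros is
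\begin{equation}\label{rho}
\rho(x)=\frac1\pi\sqrt{\frac{\phi'(x)^2}{3}+\frac{S\phi(x)}{6}},
\end{equation}
where $S$ is the Schwarzian derivative. They also proved a real version of the Calabi rigidity of Sodin \cite{Sod}: the function $\rho$ determines $H(E)$ up to a zero-free multiplier.

The basic example is the Paley--Wiener space, with kernel $\sinc(z-\zeta)$, where $\sinc t=\sin(\pi t)/(\pi t)$. Its GAF has, on average, $1/\sqrt3$ real zeros per node.

A second example comes from a positive measure $\mu$ on $\R$ with finite moments and infinite support. Let $p_k$ be its orthonormal polynomials, and put
\begin{equation}\label{poly}
P_n(z)=\sum_{k=0}^n\xi_kp_k(z),\qquad K_n(z,\zeta)=\sum_{k=0}^np_k(z)p_k(\zeta).
\end{equation}
By the Christoffel--Darboux formula, $K_n$ has the form \eqref{kernel}, and the nodes are the zeros of $p_{n+1}$. If the $\xi_k$ are independent standard normal variables, then $P_n$ is the corresponding GAF. The problem of counting its real zeros for a general measure is raised in \cite[Section 3.5]{AMO}.

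For Legendre polynomials, Das \cite{Das} found that the expected number of real zeros is asymptotic to $n/\sqrt3$. Lubinsky, Pritsker and Xie \cite{LPX} proved the same for $d\mu=w\,dx$ on finitely many intervals, provided that $w$ is bounded above and below outside closed sets of arbitrarily small measure. Assuming only that $w>0$ almost everywhere, they obtained the asymptotic lower bound. Do, Nguyen and Vu \cite{DNV} treated non-Gaussian coefficients with $2+\varepsilon$ moments, when $w$, $1/w$ and $\sup_k|p_k|$ are locally bounded in the interior of the support. For exponential weights, see \cite{LPX2,DLNNP}.

These are all sufficient conditions. In \cite{LPX}, the constant $1/\sqrt3$ comes from universality, that is, from the convergence of the rescaled kernels $K_n$ to the sine kernel. We show that there is no other way for this constant to arise, and that universality needs no further hypothesis to produce it.

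\subsection{Results}
Let $r(x,x')=K(x,x')/\sqrt{K(x,x)K(x',x')}$ be the correlation function of $F$. We call $(\omega_j,\omega_{j+1})$ the $j$-th \emph{gap}, and denote its length by $\delta_j$.

\begin{defn}
A node $\omega_j$ is \emph{$\varepsilon$-good} if it has a successor and
\[
|r(\omega_j+s\delta_j,\omega_j+t\delta_j)-\sinc(s-t)|\le\varepsilon
\qquad\text{for all } s,t\in[-1/\varepsilon,1/\varepsilon].
\]
Otherwise it is \emph{$\varepsilon$-bad}.
\end{defn}

A \emph{window} is a non-negative function $\chi\in C^2_c(\R)$. We count nodes and real zeros by
\[
\nu(\chi)=\sum_j\chi(\omega_j),\qquad N(\chi)=\sum_{x\in\R:\,F(x)=0}\chi(x).
\]

\begin{thm}\label{main}
Let $H(E_n)$ be any sequence of de Branges spaces, and let $\chi$ be a window with $\nu_n(\chi)\to\infty$. The following are equivalent.
\begin{itemize}
\item[(a)] $\E N_n(\chi)/\nu_n(\chi)\to1/\sqrt3$.
\item[(b)] For every $\varepsilon>0$, the sum of $\chi(\omega_j)$ over the $\varepsilon$-bad nodes of $H(E_n)$ is $o(\nu_n(\chi))$.
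\item[(c)] $N_n(\chi)/\nu_n(\chi)\to1/\sqrt3$ in $L^1$.
\end{itemize}
\end{thm}

To study one space on long intervals, take $E_n(z)=E(nz)$. The rigidity theorem of \cite{AMO} requires the whole function $\rho$. In Theorem \ref{main}, the leading term of a single integral of $\rho$ determines the kernel near almost all nodes. By Lemma \ref{clt}, it therefore also determines the limiting law of the zeros there.

For polynomials, the same condition governs non-Gaussian coefficients. Let $N_n$ be the number of real zeros of $P_n$, counted with multiplicity, with $N_n=0$ if $P_n\equiv0$.

\begin{thm}\label{mainpoly}
Let $\mu$ be any positive measure on $\R$ with finite moments and infinite support. It may depend on $n$. The following are equivalent.
\begin{itemize}
\item[(a)] For standard normal coefficients, $\E N_n/n\to1/\sqrt3$.
\item[(b)] For every $\varepsilon>0$, only $o(n)$ zeros of $p_{n+1}$ are $\varepsilon$-bad for $K_n$.
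\item[(c)] For every sequence of real i.i.d.\ coefficients with mean zero and variance one, $N_n/n\to1/\sqrt3$ in $L^1$.
\end{itemize}
\end{thm}

When these conditions hold, we say that $\mu$ \emph{obeys the $1/\sqrt3$ law}. For two classical families, we can decide this from the measure itself. A measure with support $[-1,1]$ is \emph{doubling} if $\mu(2I)\le C\mu(I)$ for all intervals $I\subset[-1,1]$.

\begin{thm}\label{measures}
\textup{(i)} Suppose that the support of $\mu$ is a finite union of compact intervals, on which the density $w$ of its absolutely continuous part is positive almost everywhere. Then $\mu$ obeys the $1/\sqrt3$ law.

\textup{(ii)} A doubling measure $\mu$ on $[-1,1]$ obeys the $1/\sqrt3$ law if and only if
\begin{equation}\label{flat}
\frac{\mu([x,x+h])}{\mu([x-h,x])}\longrightarrow1
\quad\text{in Lebesgue measure on $(-1,1)$, as } h\downarrow0 .
\end{equation}
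\end{thm}

Part (i) removes the boundedness assumptions from the global laws in \cite{LPX,DNV}. It also allows a singular part, needs only two moments, and concerns $N_n$ rather than its mean. Part (ii) shows that the law holds for some singular measures, and fails for some measures that are regular in the sense of Stahl and Totik (Example \ref{triadic}). The closest earlier result to (ii) is due to Eichinger, Luki\'c and Woracek \cite{ELW}, who characterize universality at a fixed point by the local behavior of the measure there.

The implication from (a) to (b) is the main point. We write $\sqrt3\,\E N(\chi)-\nu(\chi)$, up to a bounded error, as an energy in the upper half-plane, and prove that every bad node carries a definite amount of this energy. The energy comes from Liouville's equation for the hyperbolic derivative of $B/A$, which is also the vortex equation of Witten \cite{Wit}. Measuring a solution against the one-dimensional solution is an idea that we take from the theory of semilinear equations, see Modica \cite{Mod}.

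\subsection{Structure of the paper}
Section 2 contains the energy formula. In Section 3, we discuss examples and deduce Theorem \ref{measures} from Theorem \ref{mainpoly}. Theorems \ref{main} and \ref{mainpoly} are proved in Section 4, which does not use Section 3.

\subsection{Notation}
We write $z=x+iy$ and $\C_+=\{y>0\}$. A \emph{Herglotz function} is a holomorphic map of $\C_+$ into itself. A \emph{cotangent} is a function $b_0-b_1\cot(c(z-x_0))$ with $b_0,x_0\in\R$ and $b_1,c>0$. We write $f\simeq g$ if $f/g$ lies between two positive constants. A term $O_\chi(1)$ is bounded by a constant that depends on $\chi$, but not on the de Branges space.

\section{An energy formula for the first intensity}

\subsection{The hyperbolic derivative}
The function $m=B/A$ is a meromorphic Herglotz function whose poles are the nodes. Hence there are $a\ge0$ and $\sigma_j>0$ such that
\begin{equation}\label{herglotz}
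\frac{\pi K(z,\zeta)}{A(z)A(\zeta)}=\frac{m(z)-m(\zeta)}{z-\zeta}
=a+\sum_j\frac{\sigma_j}{(\omega_j-z)(\omega_j-\zeta)}.
\end{equation}
Since $\dim H(E)\ge2$, the right-hand side has at least two non-zero terms, and $m$ is not a M\"obius map.

For any Herglotz function $m$ that is neither constant nor a M\"obius map, define $D$ and $Y$ on $\C_+$ by
\[
D(z)=\frac{y\,|m'(z)|}{\Im m(z)}=\frac{Y(z)}{\sinh Y(z)}.
\]
By the Schwarz--Pick lemma, $0\le D<1$. Thus $0<Y\le\infty$, and $Y$ is finite and real analytic away from the critical points of $m$. For a cotangent, $Y=2cy$. We define the \emph{energy} of $m$ to be the measure
\[
d\en=\frac1{2\pi}W(Y)\Big|\nabla\log\frac Yy\Big|^2dx\,dy,
\qquad W(t)=\frac{t(t\coth t-1)}{\sinh^2t}>0 .
\]
It is invariant under increasing real affine changes of $z$, and under composition of $m$ with automorphisms of $\C_+$ on the left.

Since $\Delta\log\Im m=-|m'|^2/(\Im m)^2$, away from the critical points we have
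\begin{equation}\label{liouville}
\Delta\log\frac1D=\Delta\log\frac{\Im m}{y}=\frac{1-D^2}{y^2}.
\end{equation}

\begin{lem}\label{boundary}
For $m=B/A$, the function $Y/y$ extends smoothly to $\R$, where it equals $2\pi\sqrt3\,\rho>0$.
\end{lem}

\begin{proof}
On $\R$ we have $m=\tan\phi$, so $Sm=S\phi+2\phi'^2=6\pi^2\rho^2$ by \eqref{rho}. Replacing $m$ by $-1/m$ changes neither $Y$ nor $Sm$, so we may work near a real point $x$ that is not a pole.

Give the number $1/(\omega_j-x)$ the weight $\sigma_j/(\omega_j-x)^2$, give $0$ the weight $a$, and divide the weights by their sum $m'(x)$. The resulting distribution has variance $m'''/(6m')-(m''/2m')^2=Sm/6$. Hence $Sm(x)>0$.

Near $(x,x)$, Taylor's formula gives
\[
\frac{m'(z)m'(\zeta)(z-\zeta)^2}{(m(z)-m(\zeta))^2}=1+(z-\zeta)^2q(z,\zeta),
\]
where $q$ is holomorphic and $q(x,x)=Sm(x)/6$. Taking $\zeta=\bar z$, we get $1-D^2=4y^2q(z,\bar z)$. On the other hand, $1-D^2=Y^2/3+\cdots$ is an analytic function of $Y^2$ which is invertible near $0$. So $Y^2/y^2$ is smooth, with boundary value $2Sm=12\pi^2\rho^2$.
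\end{proof}

\subsection{Counting all the zeros}
Fix an even function $\eta\in C_c^\infty(\R)$ with $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$. For a window $\chi$, put $\wt(z)=\chi(x)\eta(y)$.

\begin{lem}\label{total}
We have
\begin{gather}
\frac1{2\pi}\int_{\C_+}\wt\,\frac{1-D^2}{y^2}\,dx\,dy=\nu(\chi)+O_\chi(1),\label{area}\\
\E\sum_{z\in\C:\,F(z)=0}\wt(z)=\nu(\chi)+O_\chi(1).\label{allzeros}
\end{gather}
\end{lem}

\begin{proof}
The function $\log K(z,\bar z)$ is smooth in $\C$ and even in $y$. By \eqref{herglotz}, it equals $2\log|A|+L-\log\pi$, where $L=\log(\Im m/y)$. Harnack's inequality gives $|L(z)-L(i)|\le C_\chi+2\big|\log|y|\big|$ on the support of $\wt$. As $\int\Delta\wt=0$, it follows that $\int L\,\Delta\wt=O_\chi(1)$. Therefore
\[
\frac1{4\pi}\int_\C\log K(z,\bar z)\,\Delta\wt\,dx\,dy=\nu(\chi)+O_\chi(1).
\]
Integrating by parts and using \eqref{liouville}, we get \eqref{area}.

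The left-hand side of \eqref{allzeros} is $\frac1{2\pi}\int\E\log|F|\,\Delta\wt$. The value $F(z)$ is a centered Gaussian vector in $\R^2$ with total variance $K(z,\bar z)$, and one of its principal components has at least half of this variance. Hence $\E\log|F(z)|-\frac12\log K(z,\bar z)$ is bounded by an absolute constant, and \eqref{allzeros} follows.
\end{proof}

\subsection{Counting the real zeros}

\begin{prop}\label{energy}
For every de Branges space and every window $\chi$,
\[
\sqrt3\;\E N(\chi)=\nu(\chi)+\int_{\C_+}\wt\,d\en+O_\chi(1).
\]
\end{prop}

\begin{proof}
Let $v(t)=t\coth t-1$. Direct differentiation gives
\begin{equation}\label{videntities}
v''(t)=\frac{2v(t)}{\sinh^2t},\qquad
\Big(1-\frac{t^2}{\sinh^2t}\Big)\coth t-v'(t)=-W(t).
\end{equation}
Moreover, $0<v'<1$ on $(0,\infty)$, and $v'(t)\sim2t/3$ as $t\to0$. The function
\[
\Gamma(t)=\int_0^t(\coth s-1)\frac{v(s)}{s}\,ds
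\]
is smooth and bounded on $[0,\infty)$, with $\Gamma'(0)=1/3$.

Put $u=\log(1/D)$, so that $\nabla u=v(Y)\nabla Y/Y$. With $\mathbf e=(0,1)$, consider the vector field
\[
Z=\nabla\big(\Gamma(Y)\big)+\frac{v'(Y)}{y}\mathbf e
=(\coth Y-1)\nabla u+\frac{v'(Y)}{y}\mathbf e .
\]
Away from the critical points of $m$, \eqref{liouville} and \eqref{videntities} give
\begin{align*}
\dv Z&=(\coth Y-1)\frac{1-D^2}{y^2}-\frac{v(Y)|\nabla Y|^2}{Y\sinh^2Y}
+\frac{2v(Y)\,\partial_yY}{y\sinh^2Y}-\frac{v'(Y)}{y^2}\\
&=-\frac{1-D^2}{y^2}-W(Y)\Big|\frac{\nabla Y}{Y}-\frac{\mathbf e}{y}\Big|^2 .
\end{align*}

The support of $\wt$ contains finitely many critical points. Near such a point $z_0$, we have $\coth Y-1=O(D)=O(|z-z_0|)$ and $\nabla u=O(|z-z_0|^{-1})$. So $Z$ is bounded there, and $z_0$ contributes no flux. By Lemma \ref{boundary}, the vertical component of $Z$ on $\R$ equals $(\frac13+\frac23)\,2\pi\sqrt3\,\rho$. The divergence theorem now yields
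\[
2\pi\sqrt3\int_\R\chi\rho\,dx=\int_{\C_+}\wt\,\frac{1-D^2}{y^2}
+2\pi\int_{\C_+}\wt\,d\en-\int_{\C_+}\nabla\wt\cdot Z .
\]
Since $\partial_y\wt=0$ for $0\le y\le1$, the last integral equals
\[
-\int_{\C_+}\Gamma(Y)\,\Delta\wt+\int_{\C_+}v'(Y)\frac{\partial_y\wt}{y}=O_\chi(1).
\]
The result follows from \eqref{area}.
\end{proof}

\section{Examples}

\subsection{The Paley--Wiener and Airy spaces}
For the Paley--Wiener space, $m$ is a cotangent, the energy vanishes, and every node is $\varepsilon$-good for every $\varepsilon$.

For the Airy space, $\rho(x)\sim\pi^{-1}\sqrt{|x|/3}$ as $x\to-\infty$, by \cite[Section 3.3]{AMO}. The nodes have asymptotic density $\pi^{-1}\sqrt{|x|}$ there. So condition (a) of Theorem \ref{main} holds for $E_n(z)=E(nz)$ and any non-zero window supported in $(-\infty,0)$. The theorem turns this estimate of the intensity into a law of large numbers.

\subsection{Weights that are positive almost everywhere}
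We first pass from universality at points to condition (b). The spacing argument is that of Freud and of Levin and Lubinsky \cite{LL}.

\begin{lem}\label{counting}
Let $\tau_n$ be positive measurable functions on a set $\Sigma\subset\R$. Suppose that, along a sequence of degrees, $\int_\Sigma\liminf(\tau_n/n)\,dx\ge1$, and that for almost every $x\in\Sigma$,
\begin{equation}\label{univ}
\frac{K_n(x+z/\tau_n(x),\,x+\zeta/\tau_n(x))}{K_n(x,x)}\longrightarrow\sinc(z-\zeta)
\end{equation}
locally uniformly in $\C^2$. Then condition \textup{(b)} of Theorem \ref{mainpoly} holds along this sequence.
\end{lem}

\begin{proof}
Fix $x$ satisfying \eqref{univ}. Then $K_n(\cdot,x)$ has a real zero $x'=x+(1+o(1))/\tau_n$. Either $x$ is a node, or $m(x')=m(x)$. In the second case there is a node between $x$ and $x'$, because $m$ increases between its poles. So there is a node $\omega$ within $2/\tau_n$ of $x$.

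The other nodes are the zeros of $K_n(\cdot,\omega)$. By \eqref{univ} and Hurwitz's theorem, the interval $[\omega_j,\omega_{j+1})$ containing $x$ has length $(1+o(1))/\tau_n(x)$, and $\omega_j$ is $\varepsilon$-good for large $n$.

The number of $\varepsilon$-good nodes is the integral of $\sum\delta_j^{-1}\mathbf 1_{[\omega_j,\omega_{j+1})}$, the sum being over those nodes. By Fatou's lemma, it is at least $n-o(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{measures} \textup{(i)}]
Let $\Sigma$ be the support of $\mu$, and let $\tau_n(x)=w(x)K_n(x,x)$. Eichinger, Luki\'c and Simanek \cite{ELS} proved that, for every compactly supported measure, \eqref{univ} holds with this $\tau_n$ at almost every point where $w>0$. By the M\'at\'e--Nevai--Totik bound \cite{Tot,Sim}, $\liminf\tau_n/n$ is at least the density of the equilibrium measure of $\Sigma$, almost everywhere on $\Sigma$. This density has integral one, so Lemma \ref{counting} applies.
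\end{proof}

\subsection{Doubling measures}
Let $\mu$ be doubling on $[-1,1]$, and put $\Delta_n(x)=\sqrt{1-x^2}/n+1/n^2$. Mastroianni and Totik \cite{MT1,MT2} proved that, uniformly in $n$, $j$ and $x\in[-1,1]$,
\begin{equation}\label{MT}
K_n(x,x)^{-1}\simeq\mu([x-\Delta_n(x),x+\Delta_n(x)]),\qquad
\delta_j\simeq\Delta_n(\omega_j).
\end{equation}

\begin{lem}\label{normal}
Let $J\subset(-1,1)$ be compact, $x_n\in J$ and $\tau_n\simeq n$. Then the functions $K_n(x_n+z/\tau_n,x_n+\zeta/\tau_n)/K_n(x_n,x_n)$ form a normal family in $\C^2$. Every limit $k$ satisfies $k(s,s)>0$ for $s\in\R$, and
\[
|k(z,\zeta)|\le C(1+|z|+|\zeta|)^Ce^{C(|\Im z|+|\Im\zeta|)}.
\]
\end{lem}

\begin{proof}
Let $p$ have degree at most $n$ and unit norm in $L^2(\mu)$. By \eqref{MT} and the doubling property,
\[
|p(x)|^2\le K_n(x,x)\le C(1+n|x-x_n|)^CK_n(x_n,x_n),\qquad x\in[-1,1].
\]
Hence $p(\cos(\arccos x_n+z/n))/\sqrt{K_n(x_n,x_n)}$ has exponential type at most one, and is bounded by $C(1+|z|)^C$ on $\R$. By the Phragm\'en--Lindel\"of principle, it is bounded by $C(1+|z|)^Ce^{|\Im z|}$ on $\C$. Taking the supremum over $p$ gives normality and the estimate. Positivity on the diagonal follows from \eqref{MT}.
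\end{proof}

In the first half of the next proof, a one-sided bound is made exact by a count of the total mass, as in \cite{Sim}. The off-diagonal values are then recovered from the diagonal, as in \cite{Lub}.

\begin{proof}[Proof of Theorem \ref{measures} \textup{(ii)}]
\emph{Sufficiency.} It is enough to verify (b) along a subsequence of any given sequence of degrees. Put $\tau_n=\tau_n(x)=n/(\pi\sqrt{1-x^2})$ and $c_n=\mu([x,x+1/\tau_n])$. Define
\[
\mu_{n,x}(I)=\frac{\mu(x+I/\tau_n)}{c_n},\qquad
k_{n,x}(z,\zeta)=c_nK_n\Big(x+\frac z{\tau_n},x+\frac\zeta{\tau_n}\Big).
\]
For fixed $x$, the family $k_{n,x}$ is normal by \eqref{MT} and Lemma \ref{normal}.

Apply \eqref{flat} with $h=1/(qn)$ at the points $x+lh$, where $q\ge1$ and $l$ are integers. Along a subsequence, all these ratios tend to one for almost every $x$. For such $x$, the measures $\mu_{n,x}$ tend vaguely to Lebesgue measure. By doubling, $\mu_{n,x}([-R,R])\le C_xR^C$ for $R\ge1$.

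Fix such an $x$, and let $f$ be a real Schwartz function with spectrum in $[-\pi,\pi]$. By Poisson summation, the formula
\[
p(\cos\theta)=\sum_\pm\sum_{l\in\Z}f\Big(\frac n\pi(\arccos x\pm\theta+2\pi l)\Big)
\]
defines a polynomial $p$ of degree at most $n$. The functions $p(x+s/\tau_n)$ tend locally uniformly to $f(s)$. On the support of $\mu_{n,x}$ they decay faster than any power of $|s|$, uniformly in $n$. Hence $c_n^{-1}\int p^2d\mu\to\|f\|_2^2$. By the reproducing property, every limit $k$ of $k_{n,x}$ satisfies
\[
\Big|\sum_ib_if(s_i)\Big|^2\le\|f\|_2^2\sum_{i,j}b_ib_jk(s_i,s_j)
\qquad(b_i,s_i\in\R).
\]
Taking the supremum over $f$, we find that
\begin{equation}\label{psd}
k(s,t)-\sinc(s-t)\ \text{ is a positive semidefinite kernel on }\R .
\end{equation}

For an integer $R\ge1$, put
\[
\Theta_n(x)=\frac1{2R}\int_{-R}^Rk_{n,x}(s,s)\,d\mu_{n,x}(s)
=\frac1{2R}\int_{|t-x|\le R/\tau_n}K_n(t,t)\,d\mu(t).
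\]
By \eqref{psd}, $\liminf\Theta_n\ge1$ almost everywhere. Since $\int K_n(t,t)\,d\mu(t)=n+1$, Fubini's theorem gives
\[
\limsup_n\int_J\frac{\Theta_n(x)\,dx}{\pi\sqrt{1-x^2}}\le1
\]
for every compact $J\subset(-1,1)$. The arcsine density has integral one, so $\Theta_n\to1$ in measure. Along a further subsequence, this convergence holds almost everywhere, for every $R$. Thus, for almost every $x$, each limit $k$ has $k(s,s)\equiv1$. By \eqref{psd}, it follows that $k(s,t)=\sinc(s-t)$. Lemma \ref{counting} now gives (b).

\emph{Necessity.} Assume (b), and fix a compact interval $J\subset(-1,1)$. Consider $\varepsilon_n$-good nodes $\omega_j\in J$, with $\varepsilon_n\to0$. Let $k$ be a limit as in Lemma \ref{normal}, with $x_n=\omega_j$ and $\tau_n=1/\delta_j$. Then
\[
k(s,0)=\sqrt{k(s,s)}\,\sinc s,\qquad s\in\R .
\]
So $G(z)=k(z,0)/\sinc z$ is entire and positive on $\R$, and $G(z)^2=k(z,z)$. It has no other zeros either, because the zeros of $K_n(\cdot,\omega_j)$ are real. Being of exponential type, $G(z)=e^{bz}$ with $b$ real. Polynomial growth on $\R$ forces $b=0$. Writing $\lambda_j=1/K_n(\omega_j,\omega_j)$, we conclude that, for every fixed $l$,
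\begin{equation}\label{cotes}
(\omega_{j+l}-\omega_j)/\delta_j\to l,\qquad\lambda_{j+l}/\lambda_j\to1 .
\end{equation}

Now fix a large $M$, and let $n=\lceil M/h\rceil$. By \eqref{MT}, $h/\delta_j\simeq M$ for $\omega_j\in J$. The Chebyshev--Markov--Stieltjes inequalities state that
\[
\sum_{i<j}\lambda_i\le\mu([-1,\omega_j])\le\sum_{i\le j}\lambda_i .
\]
Combine them with \eqref{cotes}. If $\varepsilon$ is small enough in terms of $M$, and $x$ lies in the gap of an $\varepsilon$-good node $\omega_j\in J$, then both $\mu([x,x+h])$ and $\mu([x-h,x])$ equal $\lambda_j(h/\delta_j+O(1))$. Their ratio is therefore $1+O(1/M)$, with a constant independent of $M$. By (b) and \eqref{MT}, the gaps of the $\varepsilon$-bad nodes have total length $o(1)$ as $h\to0$. Since $M$ and $J$ are arbitrary, \eqref{flat} follows.
\end{proof}

\begin{example}\label{triadic}
Let $t_k\in[1/4,3/8]$. Starting from $[-1,1]$, at step $k$ divide each interval into thirds and split its mass in the proportions $t_k$, $1-2t_k$, $t_k$. Adjacent intervals of the same generation have comparable masses, so the limit measure $\mu$ is doubling. In particular, it is Stahl--Totik regular, by \eqref{MT}.

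If $t_k\to1/3$, the rescaled and normalized restrictions of $\mu$ to triadic intervals tend to the uniform distribution, and \eqref{flat} holds. Otherwise \eqref{flat} fails: when $h$ is the length of an interval of generation $k$, the ratio is close to $(1-2t_k)/t_k$ for a fixed proportion of the points $x$. Hence
\[
\mu\text{ obeys the }1/\sqrt3\text{ law}\iff t_k\to1/3 .
\]
By Kakutani's dichotomy, $\mu$ is singular whenever $\sum(t_k-1/3)^2=\infty$.
\end{example}

\section{Proofs of Theorems \ref{main} and \ref{mainpoly}}

By a \emph{normalized sequence} we mean a sequence of de Branges spaces, each with a distinguished gap that has been moved to $(0,1)$ by an increasing affine map. The subscript $n$ now refers to the place in this sequence. We denote the nodes by $x_l=x_l^{(n)}$, with $x_0=0$ and $x_1=1$. The sequence is \emph{good} if $r_n(s,t)\to\sinc(s-t)$ locally uniformly on $\R^2$. Equivalently, the node $0$ is $\varepsilon_n$-good with $\varepsilon_n\to0$.

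We use two standard facts about Herglotz functions that converge locally uniformly in $\C_+$. Their representing measures, here $\sum\sigma_l\delta_{x_l}$, converge vaguely on $\R$. Also, the convergence extends across any open interval that contains no poles.

\subsection{Good nodes}

\begin{lem}\label{good}
A normalized sequence is good if and only if $x_l\to l$ for every $l\in\Z$ and there are $b_n>0$, $b_n'\in\R$ such that
\[
b_nm_n(z)+b_n'\to-\pi\cot\pi z\quad\text{locally uniformly in }\C\setminus\Z .
\]
In that case there are real meromorphic functions $g_n$, with neither zeros nor poles in any given disc for large $n$, such that
\begin{equation}\label{gauge}
g_n(z)g_n(\zeta)K_n(z,\zeta)\to\sinc(z-\zeta)\quad\text{locally uniformly in }\C^2 .
\end{equation}
\end{lem}

\begin{proof}
Suppose that the sequence is good. The nodes other than $0$ are the zeros of $r_n(\cdot,0)$. So the nodes can accumulate only at integers, and each integer is a limit of nodes, since $\sinc$ changes sign at its zeros. Distinct nodes have correlation zero, so two of them cannot approach the same integer. Thus $x_l\to l$.

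Take $b_n=1/\sigma_0$. By \eqref{herglotz}, $r_n(s,0)^2=\sigma_0/(s^2m_n'(s))$. Hence $b_nm_n'(s)\to\pi^2/\sin^2\pi s$ on $\R\setminus\Z$. Also by \eqref{herglotz}, $|m_n'(z)|\le Cm_n'(1/2)$ on any compact subset of $\C\setminus\Z$, for large $n$. Vitali's theorem gives the stated convergence, with $b_n'=-b_nm_n(1/2)$.

Conversely, assume this convergence and $x_l\to l$. Choose $R_n\to\infty$ so slowly that
\[
s_n(z)=\sin\pi z\prod_{|l|\le R_n}\frac{z-x_l}{z-l}\longrightarrow\sin\pi z
\]
locally uniformly, and put $g_n=\sqrt{b_n/\pi}\,s_n/A_n$. By \eqref{herglotz}, the left-hand side of \eqref{gauge} equals
\[
s_n(z)s_n(\zeta)\,\frac{b_nm_n(z)-b_nm_n(\zeta)}{\pi^2(z-\zeta)} .
\]
This tends to $\sinc(z-\zeta)$ on $(\C\setminus\Z)^2$, and hence on $\C^2$ by the maximum principle. Since $g_n$ eventually has constant sign on any given interval, \eqref{gauge} shows that the sequence is good.
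\end{proof}

\subsection{Bad nodes carry energy}

\begin{lem}\label{rigid}
Let Herglotz functions $M_n$ converge locally uniformly in $\C_+$ to a Herglotz function $M$ that is neither constant nor a M\"obius map. If the energy of $M_n$ on a fixed open set $\Omega\ne\emptyset$ tends to zero, then $M$ is a cotangent.
\end{lem}

\begin{proof}
Away from the critical points of $M$, we have $Y_n\to Y$ locally in $C^1$. Hence $Y/y$ is constant on some disc in $\Omega$. By real analyticity, $Y=2cy$ off the critical points, with $c>0$. This says that $M$ and $\tan cz$ pull the hyperbolic metric back to the same metric. A local holomorphic isometry of $\C_+$ is the restriction of an automorphism, so $M=T(\tan cz)$ for an automorphism $T$. Finally, $T$ is a rotation about $i$ followed by an affine map, and a rotation about $i$ acts on $\tan cz$ by a real translation of $z$.
\end{proof}

The next lemma provides, above every gap, a point at which a blow-up cannot degenerate.

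\begin{lem}\label{semicircle}
The semicircle in $\C_+$ joining two consecutive nodes contains a point where $Y=1$.
\end{lem}

\begin{proof}
By \eqref{herglotz}, $\Im m=\sum_kh_k$, where the $h_k$ are the functions $\sigma_jy/|z-\omega_j|^2$, together with $ay$ if $a>0$. In the hyperbolic metric, $\nabla\log h_k$ has length one, and $\nabla\log\Im m$ has length $D$.

Parametrize the semicircle by hyperbolic arc length $s$. Mapping it to the imaginary axis, we see that each $h_k$ restricts to a positive multiple of $1/\cosh(s-s_k)$, $e^s$ or $e^{-s}$. In all cases,
\[
h_k''=(2\alpha_k^2-1)h_k,\qquad\text{where }\alpha_k=h_k'/h_k .
\]
The two endpoints contribute $e^s$ and $e^{-s}$, so $\Im m$ attains a minimum on the semicircle. At that point, the weights $\pi_k=h_k/\Im m$ satisfy
\[
\sum\pi_k\alpha_k=0,\qquad\sum\pi_k\alpha_k^2\ge\tfrac12 .
\]
Thus $\nabla\log\Im m=\sum\pi_k\nabla\log h_k$ is normal to the semicircle, and
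\[
D\le\sum\pi_k\sqrt{1-\alpha_k^2}\le\frac1{\sqrt2}<\frac1{\sinh1}.
\]
So $Y>1$ at this point. At the endpoints $Y\to0$, by Lemma \ref{boundary}.
\end{proof}

Let $Q_j=(\omega_j,\omega_{j+1})\times(0,\delta_j)$ be the square above the $j$-th gap.

\begin{prop}\label{badenergy}
For every $\varepsilon>0$ there is an integer $R$ with the following property. If, in any de Branges space, the gaps with indices $j-R,\dots,j+R$ exist and
\[
\sum_{|l|\le R}\en(Q_{j+l})\le1/R,
\]
then $\omega_j$ is $\varepsilon$-good.
\end{prop}

\begin{proof}
Otherwise there is a normalized sequence in which $0$ is always $\varepsilon$-bad, while $\en_n(Q_l)\to0$ for every $l\in\Z$. We shall find a good subsequence, and we pass to subsequences without changing notation.

\emph{Step 1: the limit at the scale of one gap.} Fix $l$, and rescale so that the $l$-th gap is $(0,1)$. We claim that suitable functions $b_nm_n+b_n'$ converge in $\C_+$ to a cotangent whose poles have spacing at most $\pi$.

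Let $z_n$ be a point given by Lemma \ref{semicircle}, and let $y_n=\Im z_n\le1/2$. Put
\[
M_n(z)=b_nm_n(\Re z_n+y_nz)+b_n',
\]
with $b_n>0$ and $b_n'\in\R$ chosen so that $M_n(i)=i$. By Montel's theorem, we may assume that $M_n\to M$. The limit has $Y(i)=1$, so it is neither constant nor a M\"obius map.

In the new variable, the gap contains $0$ and has length $1/y_n\ge2$. Its square therefore contains $(0,1)\times(0,2)$ or $(-1,0)\times(0,2)$. By Lemma \ref{rigid}, $M$ is a cotangent. As $Y(i)=1$, its poles have spacing $2\pi$. Each of them is a limit of poles of $M_n$, and the gap contains no pole. Hence $\limsup1/y_n\le2\pi$. We may thus assume that $z_n$ converges in $\C_+$, and the claim follows by undoing the change of variable.

\emph{Step 2: neighboring gaps are comparable.} In the scale of Step 1, each of the intervals $(2,6)$ and $(-5,-1)$ contains a pole of the limit, and hence a node for large $n$. So $\delta_{l\pm1}\le5\delta_l$. By a diagonal argument, we may assume that for every $l$ this holds for large $n$.

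Return to the original scale. We may now assume that $x_l\to x_l^*$ for every $l$, where $(x_l^*)$ is strictly increasing. By Step 1 with $l=0$, we may also normalize $m_n$ so that it tends to a cotangent $m_*$. Let $\Lambda$ be the set of poles of $m_*$.

\emph{Step 3: no node disappears in the limit.} Suppose that $x_l^*\notin\Lambda$. Then the mass $\sigma_l$ at $x_l$ tends to zero. By Step 2, the Herglotz functions
\[
\widehat m_n(z)=m_n(z)-\frac{\sigma_l}{x_l-z}
\]
have no poles in a fixed interval around $x_l^*$. They therefore tend to $m_*$ uniformly near that point. With $c=m_*'(x_l^*)>0$ and $t_n=\sqrt{\sigma_l/c}\to0$, we obtain
\[
\frac{m_n(x_l+t_nz)-\widehat m_n(x_l)}{c\,t_n}\longrightarrow z-\frac1z .
\]
In this variable, $Q_l$ eventually contains $(0,1)\times(0,1)$. Since $z-1/z$ is not a cotangent, this contradicts Lemma \ref{rigid}.

\emph{Step 4.} By Step 3, $(x_l^*)$ is a strictly increasing sequence in the arithmetic progression $\Lambda$, so it is unbounded in both directions. It exhausts $\Lambda$, because each point of $\Lambda$ is a limit of nodes. As $x_0^*=0$ and $x_1^*=1$, we get $x_l^*=l$. Hence $m_*=b_0-b_1\cot\pi z$, and $m_n\to m_*$ on $\C\setminus\Z$. By Lemma \ref{good}, the subsequence is good.
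\end{proof}

\begin{proof}[Proof that \textup{(a)} implies \textup{(b)} in both theorems]
Let $R$ be given by Proposition \ref{badenergy}. For all but $O_{\chi,R}(1)$ nodes $\omega_j$ in the support of $\chi$, the gaps with indices $j-R,\dots,j+R$ exist and have length at most one. On the corresponding squares, $\wt(z)=\chi(x)$. Let $\chi_j^*$ be the infimum of $\chi$ over these gaps. If $\omega_j$ is $\varepsilon$-bad, then
\[
\chi_j^*\le R\sum_{|l|\le R}\int_{Q_{j+l}}\wt\,d\en .
\]
The squares are disjoint, and each is used for at most $2R+1$ values of $j$. Moreover, $\sum_j(\chi(\omega_j)-\chi_j^*)\le(2R+1)\|\chi'\|_1$. Summing over $j$ and applying Proposition \ref{energy}, we get
\begin{equation}\label{quant}
\sum_{\omega_j\ \varepsilon\text{-bad}}\chi(\omega_j)
\le R(2R+1)\big(\sqrt3\,\E N(\chi)-\nu(\chi)\big)+O_{\chi,\varepsilon}(1).
\end{equation}
This proves the implication in Theorem \ref{main}.

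For Theorem \ref{mainpoly}, fix a window with $\chi\le1$ and $\chi=1$ on $[-1,1]$. For each $n$, dilate the variable so that all nodes lie in $[-1,1]$. Then $\nu(\chi)=n+1$ and $N(\chi)\le N_n$, and \eqref{quant} gives (b).
\end{proof}

\subsection{No single polynomial dominates}
For non-Gaussian coefficients, we need each term of $P_n$ to be negligible near a good node. This turns out to follow from the sine kernel limit alone.

\begin{lem}\label{deloc}
Consider a good sequence of polynomial spaces \eqref{poly}, and let $g_n$ be as in Lemma \ref{good}. Then $\max_k|g_np_k|\to0$ locally uniformly in $\C$, where the maximum is over the $p_k$ in the $n$-th space.
\end{lem}

\begin{proof}
By \eqref{gauge}, the functions $g_np_k$ are locally uniformly bounded. If the lemma fails, there are $k=k(n)$ such that, along a subsequence, $f_n=g_np_k$ tends to a real entire function $f\not\equiv0$. The kernel $\sinc(z-\bar\zeta)-f(z)\overline{f(\zeta)}$ is a limit of positive semidefinite kernels. So $f$ belongs to the Paley--Wiener space. Let $\tau\in(0,\pi]$ be its exponential type.

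The Gauss quadrature has nodes $x_l$ and weights $\lambda_l=1/K_n(x_l,x_l)$. It gives $\sum_l\lambda_lp_k(x_l)^2=1$. Since $p_k(x)$ is orthogonal to $(p_k(z)-p_k(x))/(z-x)$, it also gives
\[
\sum_l\frac{\lambda_lp_k(x_l)^2}{z-x_l}=p_k(z)\sum_l\frac{\lambda_lp_k(x_l)}{z-x_l}.
\]
With $s_n$ as in the proof of Lemma \ref{good}, this reads $T_n=f_nV_n$, where
\[
T_n(z)=s_n(z)\sum_l\frac{\lambda_lp_k(x_l)^2}{z-x_l},\qquad
V_n(z)=\frac{s_n(z)}{g_n(z)}\sum_l\frac{\lambda_lp_k(x_l)}{z-x_l}.
\]
Here $V_n$ is a polynomial, because $s_n/g_n$ is a multiple of $A_n$.

By \eqref{gauge}, $\lambda_l/g_n(x_l)^2\to1$, so $\lambda_lp_k(x_l)^2\to f(l)^2$. As these numbers have sum one, the distant nodes contribute uniformly little to $T_n$. Thus, locally uniformly,
\[
T_n(z)\longrightarrow T(z)=\sin\pi z\sum_{l\in\Z}\frac{f(l)^2}{z-l}.
\]
It follows that $V_n=T_n/f_n$ converges on every circle that avoids the zeros of $f$. By the maximum principle, it converges to an entire function $V$ with $T=fV$. Moreover,
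\[
V(l)=\lim_n\frac{s_n'(x_l)\lambda_lp_k(x_l)}{g_n(x_l)}=(-1)^l\pi f(l),
\]
so the values of $V$ at the integers are square summable. From the formula for $T$,
\begin{equation}\label{Tgrowth}
|T(iy)|\sim\frac{e^{\pi y}}{2y}\sum_lf(l)^2\quad(y\to\infty),\qquad\sum_lf(l)^2=\|f\|_2^2>0 .
\end{equation}

We now use two classical results. By Krein's theorem \cite[Chapter 1]{dB}, an entire function of bounded type in both half-planes has exponential type equal to the larger of its two mean types. By the theorem of Plancherel and P\'olya \cite[Chapter 10]{Boas}, an entire function of exponential type less than $\pi$ that is square summable on $\Z$ belongs to $L^2(\R)$.

The real functions $T$ and $f$ belong to the Paley--Wiener space, and have mean types $\pi$ and $\tau$ in both half-planes. Hence $V$ has exponential type $\pi-\tau<\pi$, and $V\in L^2(\R)$. The Paley--Wiener theorem and the Cauchy--Schwarz inequality give
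\[
f(iy)=o\big(y^{-1/2}e^{\tau y}\big),\qquad V(iy)=O\big(y^{-1/2}e^{(\pi-\tau)y}\big).
\]
The first estimate uses that $\widehat f$ has small $L^2$ norm on a short interval at the end of its support. So $T(iy)=o(e^{\pi y}/y)$, which contradicts \eqref{Tgrowth}.
\end{proof}

\subsection{The law of large numbers}
From now on, $F_n$ denotes either a de Branges GAF, or a polynomial \eqref{poly} whose coefficients have a fixed law with mean zero and variance one. Let $F_*$ be the Paley--Wiener GAF. We pass from a functional limit theorem to the zeros by Hurwitz's theorem, as in \cite{IKM}.

\begin{lem}\label{clt}
Along a good sequence, $g_nF_n\to F_*$ in law, for uniform convergence on any disc. Suppose further that each space has two distinguished gaps $j_n$ and $j_n'$, both giving good sequences, and that $|j_n-j_n'|\to\infty$. Then the two rescaled functions converge jointly to independent copies of $F_*$.
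\end{lem}

\begin{proof}
By \eqref{gauge}, $\E|g_nF_n|^2$ is locally bounded, which gives tightness by Montel's theorem. In the Gaussian case, all joint limits are Gaussian. In the polynomial case, Lemma \ref{deloc} gives Lindeberg's condition, so the same is true. The covariances of a limit are limits of the covariances, so each marginal is $F_*$, by \eqref{gauge}.

The values of $F_n$ at distinct nodes are uncorrelated. Hence the values of the first limit at the integers are uncorrelated with those of the second. Since $F_*(z)=\sum_lF_*(l)\sinc(z-l)$, the two limits are independent.
\end{proof}

\begin{proof}[Proof that \textup{(b)} implies \textup{(c)} in both theorems]
We bound the numbers of real and non-real zeros from below, and observe that the two bounds together account for all the zeros. No estimate near the bad nodes is then needed.

By stationarity, the mean zero measure of $F_*$ has the form $dx\otimes d\kappa(y)$. Applying \eqref{allzeros} to $F_*(Lz)$ and letting $L\to\infty$, we get $\kappa(\R)=1$. By \eqref{rho}, $\kappa(\{0\})=1/\sqrt3$. (The measure $\kappa$ is computed in \cite{Fel}.)

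Fix $M>0$ with $\kappa(\{\pm M\})=0$. Let $U_j$ and $U_j'$ be the numbers of real and of non-real zeros of $F_n$ in the box
\[
(\omega_j,\omega_{j+1})\times(-M\delta_j,M\delta_j),
\]
each truncated at $M$, and both equal to zero if $F_n\equiv0$. Define $U$ and $U'$ in the same way for $F_*$ and the box $(0,1)\times(-M,M)$. Then
\begin{equation}\label{limits}
\E U\to1/\sqrt3,\qquad\E U+\E U'\to1\qquad(M\to\infty).
\end{equation}

Almost surely, $F_*$ has no zeros on the boundary of its box. By Bulinskaya's lemma, its real zeros are almost surely simple. So $U$ and $U'$ are almost surely continuous under small real holomorphic perturbations of $F_*$. Arguing by contradiction, we deduce from Lemma \ref{clt} that for every $\beta>0$ there is $\varepsilon>0$ such that
\begin{equation}\label{moments}
|\E U_j-\E U|\le\beta,\qquad|\E U_j'-\E U'|\le\beta,\qquad
|\operatorname{Cov}(U_j,U_k)|\le\beta,
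\end{equation}
whenever $\omega_j$ and $\omega_k$ are $\varepsilon$-good and, in the last inequality, $|j-k|\ge1/\varepsilon$.

In the setting of Theorem \ref{main}, write $\nu=\nu_n(\chi)$ and $N=N_n(\chi)$. Let $\chi_j$ be the infimum of $\chi$ on the $j$-th gap if $M\delta_j\le1$, and zero otherwise. In the setting of Theorem \ref{mainpoly}, let $\nu=n$, $N=N_n$ and $\chi_j=1$. In both cases the $\chi_j$ are bounded and $\sum\chi_j=\nu+O(1)$. By (b), the bad nodes contribute $o(\nu)$ to this sum. Hence \eqref{moments} gives
\begin{equation}\label{lln}
\frac1\nu\sum_j\chi_jU_j\to\E U\ \text{ in }L^2,\qquad
\frac1\nu\sum_j\chi_j\E U_j'\to\E U'.
\end{equation}

The boxes are disjoint, so
\[
N\ge\sum_j\chi_jU_j,\qquad\E N+\sum_j\chi_j\E U_j'\le\nu+O(1).
\]
The second inequality comes from \eqref{allzeros} in the first setting, and from $\deg P_n\le n$ in the second. Together with \eqref{lln}, these inequalities give
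\[
\limsup_{n\to\infty}\E\Big|\frac N\nu-\E U\Big|\le1-\E U-\E U'.
\]
Letting $M\to\infty$ and using \eqref{limits}, we obtain (c).
\end{proof}

Since (c) clearly implies (a), Theorems \ref{main} and \ref{mainpoly} are proved.

\end{document}
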